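\documentclass{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf{Remark}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\eps}{\epsilon}

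\begin{document}

\title{Cartan's criterion for finite groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real conjugacy class $\CC$ of a finite group is a `Lie algebra' in the category of sets, with Killing form $K(a,b)=|Z(ab)\cap\CC|$. L\'opez Pe\~na, Majid and Rietsch conjectured that $K$ is nondegenerate when the group is nonabelian simple. The only infinite family of groups for which this was known is $PSL_2(q)$. We prove the conjecture for $PSL_n(q)$ and $PSU_n(q)$ whenever the characteristic is large compared with $n$. In every other Lie type we prove it, in characteristic large compared with the rank, for all semisimple classes, all unipotent classes and all classes with connected centraliser. For semisimple classes it suffices that the characteristic is very good and the field is large. In each case every eigenvalue of $K$ has modulus at least $(1-o(1))|\CC|$, which is best possible. The proof rests on a theorem about algebraic groups: the several elements of a class that conjugate one generic element of it to another do not share any subgroup structure.
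\end{abstract}

\maketitle

\section{Introduction}

Cartan's criterion of 1894 recognises a complex semisimple Lie algebra by the nondegeneracy of its Killing form. For a finite group $G$, Majid and Rietsch \cite{MR} proposed that the part of the Lie algebra be played by an inverse property (IP) quandle, such as a conjugacy class $\CC=\CC^{-1}$ with bracket ${}^ab=aba^{-1}$. They obtained analogues of the simply connected covering group and of the vanishing of its first cohomology. Such a class spans a braided-Lie algebra \cite{Ma:blie} and so has a Killing form
\[ K(a,b)=\Tr(\ad_a\ad_b)=|Z(ab)\cap\CC|,\qquad a,b\in\CC,\]
where $Z(\ )$ is the centraliser in $G$. When nondegenerate, $K$ is a natural invariant metric for the noncommutative geometry of $G$. L\'opez Pe\~na, Majid and Rietsch \cite{LMR} conjectured the analogue of Cartan's criterion: \emph{$K$ is nondegenerate for every nontrivial real class of every nonabelian finite simple group.}

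The conjecture was checked in \cite{LMR} for groups of order up to $75{,}000$. Piterman and Roelants \cite{PR} studied classes of involutions and of unipotent elements in groups of Lie rank one. The closest work to ours is by Dietzel and Roelants \cite{DR}. They found two combinatorial conditions, each sufficient for nondegeneracy, and used them to prove the conjecture for $PSL_2(q)$ and for certain classes of alternating groups, and to verify it by computer up to order $10^9$.

In this paper we treat groups of Lie type of every rank $r$, over $\F_q$ of characteristic $p$. We show that $K$ is nondegenerate in each of the following situations:
\begin{enumerate}
\item $\CC$ is semisimple, $p$ is very good and $q$ is large compared with $r$;
\item $\CC$ is unipotent or has connected centraliser in the adjoint algebraic group, and $p$ is large compared with $r$;
\item $G$ is $PSL_{r+1}(q)$ or $PSU_{r+1}(q)$, $\CC$ is arbitrary, and $p$ is large compared with $r$.
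\end{enumerate}
So in large characteristic the conjecture holds in full for the linear and unitary groups, and in every type it holds for all elements of prime power order. More precisely, all eigenvalues $\kappa$ of $K$ obey the sharp bound
\[ |\kappa|\ge(1-o(1))|\CC|.\]
For every other class in large characteristic we obtain this bound for all but $o(|\CC|)$ eigenvalues. We do not prove the whole conjecture, and Remark~\ref{remains} lists what is left.

Section~2 expresses $K$ through the sets of `conjugators' $\{a\in\CC\mid{}^ac=d\}$. If one of these sets has a single element then $K$ is nondegenerate, but their average size is about one, and there is no evident way to find such a set in general. We instead let there be several conjugators and show that they are independent of each other. Section~3 formulates this for a simple algebraic group, as a property of the class which we call mixing. We show there that a failure of mixing produces a parabolic subgroup with an unexpected symmetry.

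Section~4 rules out this symmetry for semisimple classes by a calculation in root $SL_2$ subgroups. Section~5 rules it out over $\C$ in the other cases, using the fact that Hermitian adjoints of an element are Zariski dense in a conjugacy class. The transversality used there is a group version of that of Kostant and Slodowy \cite{Slo}. Section~6 returns to finite groups, using the quasirandomness argument of Gowers \cite{Gow} and ultraproducts as in \cite{BGT}.

\section{The Killing form of a conjugacy class}

Let $G$ be a finite group and $\CC\ne\{1\}$ a conjugacy class, not necessarily real. For $a\in\CC$ let $\ad_a$ be the permutation operator $c\mapsto{}^ac$ on $\C\CC$, and put
\[ B(a,b)=\Tr(\ad_a^{-1}\ad_b),\qquad F(c,d)=\{a\in\CC\mid {}^ac=d\}.\]
We regard the indicator function $1_F$ of a subset $F\subseteq\CC$ as a column vector. The following reformulation is elementary and we make no claim to novelty for it; compare \cite{LMR,DR}.

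\begin{lemma}\label{gram} We have $B=\sum_{c,d\in\CC}1_{F(c,d)}1_{F(c,d)}^{T}$. The eigenvalues of $B$ are nonnegative with mean $|\CC|$, and they are all positive iff the $\ad_a$ are linearly independent. If $\CC=\CC^{-1}$ and $J$ is the permutation matrix of $a\mapsto a^{-1}$, then $K=JB=BJ$.
\end{lemma}
\proof The entry $B(a,b)$ counts the $c$ with ${}^ac={}^bc$, which gives the formula. Also $B$ is the Gram matrix of the $\ad_a$ for the Hilbert--Schmidt inner product, and its diagonal entries are $|\CC|$. Finally $K(a,b)=B(a^{-1},b)$ and $K$ is symmetric. \endproof

For a real class the moduli of the eigenvalues of $K$ are therefore the eigenvalues of $B$. We will bound the latter from below for real and non-real classes alike.

\section{Generic conjugators in algebraic groups}

Let $\bG$ be an adjoint simple algebraic group over an algebraically closed field $k$ whose characteristic $p$ is zero or very good. Here very good means $p\nmid r+1$ in type $A_r$, $p>2$ in the other classical types, $p>5$ in type $E_8$ and $p>3$ in the other exceptional types. The Lie algebra $\fg$ is then simple and has a nondegenerate invariant symmetric form $\langle\ ,\ \rangle$, to which $\perp$ refers.

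We write $ax$ for $\mathrm{Ad}(a)x$ and $Z_a$ for the centraliser of $a\in\bG$. Its Lie algebra is $\fz_a=\ker(1-a)$, and $\fz_a^\perp=(1-a)\fg$. We move tangent vectors to $\fg$ by right translation, so that the tangent space at $a$ to its conjugacy class is $(1-a)\fg$.

Two simple facts will be used repeatedly. Let $M$ be a proper reductive subgroup such that the form is nondegenerate on its Lie algebra $\fm$. Then $\fm^\perp$ generates an $\fm$-stable subalgebra, which is an ideal and so equals $\fg$. Hence $M$ acts faithfully on $\fm^\perp$. Applying this to a Levi factor $L$ of a proper parabolic $P=LU$, and using the duality of $\fu$ and $\fu^-$, we see that
\begin{equation}\label{faith} L\text{ acts faithfully on }\fu,\quad\text{and the kernel of }P\text{ on }\fg/\fp\text{ lies in }U.\end{equation}

Fix $a\ne1$ with conjugacy class $\bC$. \emph{In Sections 3--5 we assume that $a$ is semisimple or that $k=\C$.} We call $d\in\bC$ \emph{transverse} if
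\begin{equation}\label{trans}\fg=(1-a)\fg\oplus\fz_d.\end{equation}
This is an open condition on $d$. If $a$ is semisimple then $d=a$ is transverse.

Over $\C$, each maximal compact subgroup of $\bG$ defines an anti-automorphism $x\mapsto x^*$, and a Hermitian inner product on $\fg$ for which $x^*$ acts as the adjoint of $x$. It carries any parabolic $P$ to an opposite parabolic $P^*$. We call $d\in\bC$ \emph{adjoint} if $Z_d=Z_a^*$ for some such operation $*$.

\begin{lemma}\label{adjoint} Let $k=\C$. Adjoint elements are transverse and are Zariski dense in $\bC$. More precisely, there are $d_0\in\bC$ and an operation $*_0$ such that, for $y$ in a Zariski dense subset of $\bG$, the map $x^*={}^y(x^{*_0})$ comes from a maximal compact subgroup and $Z_{{}^yd_0}=Z_a^*$.
\end{lemma}
\proof If $d$ is adjoint then $\fz_d=\ker(1-a^*)$ is the Hermitian complement of $(1-a)\fg$, so $d$ is transverse.

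Write $a=s\exp e$ with $s$ semisimple and $e\in\fz_s$ nilpotent. Choose a homomorphism $SL_2\to Z_s$ whose standard nilpotent elements map to $e$ and $f$. Let $S$ be the Zariski closure of $\langle s\rangle$. Take a maximal compact subgroup of $\bG$ containing that of $S$ and the image of $SU_2$, and let $*_0$ be its operation. Then $S^{*_0}=S$ and $e^{*_0}=f$, so $Z_a^{*_0}=Z_{d_0}$ for $d_0=s\exp f\in\bC$. Conjugating the compact subgroup by $h$ replaces $x^{*_0}$ by ${}^y(x^{*_0})$ with $y=hh^{*_0}$. These elements $y$ are the exponentials of a real form of the vector space $\fg$, so they are Zariski dense. \endproof

Now consider
\[\tau:\bC\times\bC\to\bC\times\bC,\qquad \tau(b,c)=(c,{}^bc),\]
whose fibres are the sets of conjugators. At $(a,c)$, with $d={}^ac$ and $c$ held fixed, its differential is $1-d$ restricted to $(1-a)\fg$. So $\tau$ is \'etale at $(a,c)$ iff $d$ is transverse, and such $d$ exist. Let $\Omega$ be the complement of the closure of the image of the non-\'etale locus. It is a dense open $\bG$-stable set over which $\tau$ is \'etale.

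The other conjugators $b={}^ha$ that accompany $a$ are recorded by
\[\bY=\{(h,d)\in\bG\times\bC\mid({}^{a^{-1}}d,d)\in\Omega,\quad {}^ha\ne a,\quad ({}^ha)a^{-1}\in Z_d\}.\]
The pairs $(b,d)$ that occur form a variety \'etale over $\bC$, and $\bY$ is a principal $Z_a$-bundle over this variety. Hence $\bY\to\bC$ is smooth. The components $Y$ of $\bY$ are therefore disjoint, and each has dimension $\dim\bG$ and dense open image in $\bC$. We write $D_Y$ for the image of $Y$ in $\bG$.

\begin{definition} The class $\bC$ is \emph{mixing} if no $D_Y$ is contained in a coset of a proper closed connected subgroup of $\bG$.
\end{definition}

\begin{theorem}\label{mixing} Every nontrivial semisimple class is mixing. Over $\C$, so is every nontrivial class that is unipotent or has connected centraliser, and so is every nontrivial class of $PGL_n$.
\end{theorem}

The proof occupies the rest of this section and the next two. In all these cases $a\in Z_a^\circ$; for $PGL_n$ this is because centralisers in $GL_n$ are connected. For a closed subgroup $M\supseteq Z_a^\circ$ and a transverse $d$, put
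\begin{align*}
X(M,d)&=\big((1-a)\fm+\fz_d\big)^\perp,\\
\Gamma(M,d)&=\{g\in M\cap Z_d\mid(1-g)\fg\subseteq(1-a)\fm+\fz_d\}.
\end{align*}
Thus $\Gamma(M,d)$ is the subgroup of $M\cap Z_d$ fixing $X(M,d)$ pointwise. By (\ref{trans}) the spaces $X(M,d)$ have dimension $\dim\fg/\fm$, so they form a vector bundle over the set of transverse $d$.

\begin{lemma}\label{shared} Suppose that $a\in Z_a^\circ$ and that $\bC$ is not mixing. Then there are a maximal parabolic $P$, an element $b_0={}^{h_0}a$ and a dense open set $\bC^0\subseteq\bC$ of transverse elements with the following properties.
\begin{enumerate}
\item $P$ contains $Z_a^\circ$ and $Z_{b_0}^\circ$.
\item For each $d\in\bC^0$ there is $g\in\Gamma(P,d)$ such that $g\ne1$ and $ga$ is $P$-conjugate to $b_0$.
\end{enumerate}
The same holds, for another open set, with $(P,h_0)$ replaced by $(h_0^{-1}Ph_0,h_0^{-1})$.
\end{lemma}
\proof Let $D_Y\subseteq Mh_0$, where $h_0\in D_Y$ and $M$ is maximal among proper closed connected subgroups. Let $\bC^0$ be the image of $Y$. For $z\in Z_a^\circ$ the component $Y$ is stable under $(h,d)\mapsto(zh,{}^zd)$ and $(h,d)\mapsto(hz,d)$. Hence for $(h,d)\in Y$ and $b={}^ha$, the group $M$ contains $Z_a^\circ$ and $Z_b^\circ$. In particular it contains $a$, $b$ and $g=ba^{-1}\ne1$. Also $b$ is $M$-conjugate to $b_0$.

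Given $\xi\in\fg$, lift the tangent vector $(1-d)\xi$ at $d$ to $Y$. Along the lift $h$ moves by some $\mu\in\fm$, so $g$ moves by $(1-b)\mu$. Differentiating ${}^gd=d$ gives
\[(1-d)\big((1-b)\mu-(1-g)\xi\big)=0.\]
Therefore $E=(1-b)\fm+\fz_d$ contains $(1-g)\fg$, and so is $g$-stable. Since $g(1-a)=(1-b)-(1-g)$, it also contains $(1-a)\fm$. Now $\dim E\le\dim\fm$ because $\fz_b\subseteq\fm$, while $(1-a)\fm+\fz_d$ has dimension $\dim\fm$ by (\ref{trans}). So the two spaces are equal and $g\in\Gamma(M,d)$.

By the Borel--Tits theorem \cite{BT}, $M$ is parabolic or reductive. Suppose it is reductive. The form is nondegenerate on $\fm$: this is standard over $\C$, and if $a$ is semisimple then $M$ contains a maximal torus. Hence
\[X(M,d)=\fz_d^\perp\cap(\fm^\perp\oplus\fz_a).\]
As $\fg=\fz_a\oplus\fz_d^\perp$, this space projects isomorphically onto $\fm^\perp$ along $\fm$. The projection commutes with $g\in M$, so $g$ fixes $\fm^\perp$ and $g=1$, a contradiction. Hence $M=P$ is parabolic.

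For the last statement, apply the same argument to the image of $Y$ under the involution $(h,d)\mapsto(h^{-1},h^{-1}dh)$ of $\bY$. \endproof

It would be enough to know that $\Gamma(P,d)$ is generically trivial, but this can fail.

\begin{example} Let $a\in PGL_2(\C)$ be an involution and $P$ a Borel subgroup containing $Z_a^\circ$. For generic $d$, the group $P\cap Z_d$ has one nontrivial element $g$. It acts by $-1$ on $\fu$ and on $\fz_d$, so $g\in\Gamma(P,d)$. However, $ga$ is unipotent and so lies outside $\bC$. We will therefore need both conditions in Lemma~\ref{shared}(2).
\end{example}

\section{Semisimple classes}

We show that the preceding example is typical of what can happen for semisimple elements.

\begin{proposition} If $a$ is semisimple then $\bC$ is mixing.
\end{proposition}
\proof Suppose not, and take $P$ from Lemma~\ref{shared}. Let $T\subseteq Z_a^\circ$ be a maximal torus. Write $P=LU$, where $L$ is the centraliser of a cocharacter $\lambda$ of $T$ and $\fu$ is the sum of the positive $\lambda$-weight spaces. The roots of $Z_a^\circ$ come in opposite pairs, so $Z_a^\circ\subseteq L$. Hence $\alpha(a)\ne1$ for the roots $\alpha$ of $\fu$, and $((1-a)\fp)^\perp=\fu\oplus\fz_a$.

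(1) Write $d=h^{-1}ah$ and conjugate Lemma~\ref{shared} by $h$. For generic $h\in\bG$ we obtain $g_h\in Z_a\setminus\{1\}$ fixing pointwise the space
\[X_h=\fz_a^\perp\cap h(\fu\oplus\fz_a).\]
These spaces form a vector bundle over the open set $O$ on which $\fg=h\fz_a\oplus\fz_a^\perp$. We have $1\in O$ and $X_1=\fu$.

We restrict to a dense set of $h$ for which $g_h$ lies in one fixed component of $Z_a$. As $\lambda$ is central in $Z_a^\circ$, the cocharacter $\lambda'=g_h\lambda g_h^{-1}$ is then independent of $h$. It is again central in $Z_a^\circ$, so it is a cocharacter of $T$. Let $\pi_j$ and $\pi_j'$ be the projections onto the weight $j$ spaces of $\lambda$ and $\lambda'$. Since $g_h$ commutes with $a$ and fixes $X_h$,
\begin{equation}\label{quad}\langle\pi_jax,x\rangle=\langle\pi'_jax,x\rangle,\qquad\forall x\in X_h.\end{equation}
This is a closed condition, so it holds for all $h\in O$.

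(2) Let $\alpha$ be a root of $\fu$ and let $e_\alpha,e_{-\alpha},H_\alpha$ be the corresponding elements of a Chevalley basis. Take for $h$ the root element of $-\alpha$ with a generic parameter $t$, so that $h\in O$. Then
\[x=h(e_\alpha+tH_\alpha)=e_\alpha+t^2e_{-\alpha}\]
lies in $X_h$. With $j=\langle\alpha,\lambda\rangle$, the left side of (\ref{quad}) is $t^2\alpha(a)\langle e_\alpha,e_{-\alpha}\rangle\ne0$. The right side vanishes unless $\langle\alpha,\lambda'\rangle=\pm j$. For the minus sign it equals $t^2\alpha(a)^{-1}\langle e_\alpha,e_{-\alpha}\rangle$, and then $\alpha(a)^2=1$.

Since $\lambda$ and $\lambda'$ are conjugate, the sums of $\langle\beta,\lambda\rangle^2$ and of $\langle\beta,\lambda'\rangle^2$ over all roots $\beta$ agree. We have just seen that the roots outside $L$ contribute equally to both. So $\lambda'$ is orthogonal to the roots of $L$, and as $P$ is maximal, $\lambda'=\pm\lambda$.

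(3) Suppose that $\lambda'=\lambda$, so that $g_h\in L$. For $h$ in an open neighbourhood of $1$, the space $X_h$ projects onto $\fu$ along $\fl\oplus\fu^-$. For such $h$ the element $g_h$ fixes $\fu$, so $g_h=1$ by (\ref{faith}), a contradiction.

Suppose that $\lambda'=-\lambda$. Then $a^2$ fixes $\fu$ by (2), so $a$ is an involution and $p\ne2$. Let $g=ba^{-1}$ be the element of Lemma~\ref{shared}. The involutions $a$ and $b$ lie in $P$ and their fixed spaces lie in $\fp$, so both act on $\fg/\fp$ as $-1$. By (\ref{faith}), $g$ is unipotent, and so is its conjugate $g_h$. The image of $g_h$ in $Z_a/Z_a^\circ$ therefore has odd order. But $g_h$ inverts $\lambda$, again a contradiction. \endproof

\section{Unipotent classes and classes of $PGL_n$}

In this section $k=\C$ and $a\in Z_a^\circ$. We begin by showing that $\Gamma(P,d)$ is finite for adjoint $d$.

\begin{lemma}\label{herm} Let $P\supseteq Z_a^\circ$ be a proper parabolic, let $Z_d=Z_a^*$, and let $g\in\Gamma(P,d)$. Then $z=g^*$ lies in $Z_a\cap P^*$ and fixes pointwise the Hermitian complement $W$ of $(1-a)\fp$ in $(1-a)\fg$. Moreover $\Gamma(P,d)\cap Z_d^\circ=\{1\}$.
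\end{lemma}
\proof As $\fz_d$ is the Hermitian complement of $(1-a)\fg$, the space $W$ is the Hermitian complement of $(1-a)\fp+\fz_d$ in $\fg$. The latter contains the image of $1-g$, so $W\subseteq\ker(1-z)$.

If $g\in Z_d^\circ$ then $z\in Z_a^\circ\subseteq P$. So $z$ acts on $(1-a)\fg/(1-a)\fp$, and it acts trivially. Since $\fz_a\subseteq\fp$, the map $1-a$ identifies this quotient $z$-equivariantly with $\fg/\fp$. By (\ref{faith}) we get $z\in U\cap P^*=\{1\}$. \endproof

Lemmas~\ref{adjoint}, \ref{shared} and \ref{herm} show at once that $\bC$ is mixing if $Z_a$ is connected.

For the other cases we shrink the unipotent part of $a=s\exp e$. Suppose that $\bC$ is not mixing and take $P,b_0,\bC^0$ from Lemma~\ref{shared}. Choose a cocharacter $\lambda$ of $Z_s$ with $\lambda(t)e=t^2e$. It normalises $Z_a$. Put
\[a_t={}^{\lambda(t)}a=s\exp(t^2e),\qquad P_t=\lambda(t)P\lambda(t)^{-1}\supseteq Z_a^\circ.\]
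We have $(1-a_t)\fp_t=(1-a)\fp_t$. Indeed, on the $s$-fixed part of $\fp_t$ both operators have the same image as $\ad\,e$, and on the other eigenspaces of $s$ both are invertible.

Let $d\in\bC^0$. Then $\lambda(t)^{-1}d\lambda(t)\in\bC^0$ for all but finitely many $t$. For these $t$, conjugating Lemma~\ref{shared}(2) by $\lambda(t)$ gives
\begin{equation}\label{ray} g_t\in\Gamma(P_t,d)\setminus\{1\}\quad\text{with}\quad g_ta_t\text{ conjugate in }P_t\text{ to }{}^{\lambda(t)}b_0.\end{equation}

\begin{proposition} If $a$ is unipotent then $\bC$ is mixing.
\end{proposition}
\proof Suppose not. We show that the $g_t$ stay bounded as $t\to0$, and then pass to the limit.

Let $P_0$ be the limit of $P_t$ in the flag variety. It contains $Z_a^\circ$, so it has only finitely many $Z_a$-conjugates. By Lemma~\ref{adjoint} we can choose $*$ and $d$ such that $Z_d=Z_a^*$, $d\in\bC^0$, and $P_0^*$ is opposite to each of these conjugates. This is possible because we are imposing finitely many nonempty open conditions on $y$.

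Put $z_t=g_t^*$ and $m=|Z_a/Z_a^\circ|$. By Lemma~\ref{herm}, $z_t^m=1$ and $z_t\notin Z_a^\circ$. Choose a sequence $t\to0$ along which $z_t$ stays in one component $zZ_a^\circ$. Then $P_t'=z_tP_tz_t^{-1}=zP_tz^{-1}$ converges to $P_0'=zP_0z^{-1}$.

The element $z_t$ induces a map
\[(1-a)\fg/(1-a)\fp_t\to(1-a)\fg/(1-a)\fp_t'.\]
This map has norm at most one for the quotient norms, since $z_t$ fixes the Hermitian complement of $(1-a)\fp_t$. Using the fixed isomorphism $\fg/\fz_a\cong(1-a)\fg$, we see that the maps $\fg/\fp_t\to\fg/\fp_t'$ induced by $z_t$ are bounded.

Let $\fn_t$ be the nilradical of $\fp_t^*$. It is $z_t$-stable and complementary to both $\fp_t$ and $\fp'_t$, and it remains complementary to both in the limit. Hence the restriction of $z_t$ to $\fn_t$ is bounded, and so is that of $z_t^{-1}=z_t^{m-1}$.

Write $z_t=v_tl_t$ with $v_t\in\exp\fn_t$ and $l_t\in P_t\cap P_t^*$. Then $v_t$ carries $P_t$ to $P_t'$. As $P_0'$ is opposite to $P_0^*$, the $v_t$ converge. So $l_t^{\pm1}$ is bounded on $\fn_t$, and by duality on the nilradical $\fu_t$ of $\fp_t$. These two spaces generate $\fg$, and the $P_t$ are all conjugate under our compact subgroup. Hence $l_t$ is bounded, and so are $z_t$ and $g_t$.

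A subsequence of the $g_t$ thus converges to some $g_0\in Z_d\setminus Z_d^\circ$ with $g_0^m=1$. By (\ref{ray}) each $g_ta_t$ is unipotent, and $a_t\to1$. So $g_0$ is unipotent and of finite order. Hence $g_0=1$, a contradiction. \endproof

\begin{proposition} Every nontrivial class of $PGL_n(\C)$ is mixing.
\end{proposition}
\proof Suppose not. We lift $a$ and $d$ to one conjugacy class of $GL(V)$, $V=\C^n$, and use the trace form on $\fg=\mathfrak{sl}(V)$. The parabolic $P$ is the stabiliser of a subspace $0\ne V_0\ne V$, which is stable under all endomorphisms commuting with $a$.

Decompose $V$ into Jordan blocks of $a$. Then $V_0$ is the sum of its intersections with the blocks. If $V_0$ contains a block then it meets every block with the same eigenvalue nontrivially. So either $V_0$ meets some block in a proper nonzero subspace, or $V_0$ is a sum of generalised eigenspaces.

(1) For adjoint $d\in\bC^0$, the element $g$ of Lemma~\ref{shared} lies outside $Z_d^\circ$. That is, $gdg^{-1}=\zeta d$ for an $n$-th root of unity $\zeta\ne1$. One value of $\zeta$ occurs for a dense set of $d$. Let $\pi_\mu$ be the projection onto the generalised $\mu$-eigenspace of $d$. As $g$ fixes $X(P,d)$,
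\begin{equation}\label{twist}\Tr(\pi_\mu x^2)=\Tr(\pi_{\zeta\mu}x^2),\qquad\forall x\in X(P,d),\ \forall\mu.\end{equation}
This is a closed condition, so it holds for all transverse $d$.

(2) Let $V'$ be a block that meets $V_0$ in a proper nonzero subspace, if there is one. Otherwise let $V'$ be the sum of any block inside $V_0$ and any block outside it. Let $V''$ be the sum of the remaining blocks and put $V_0'=V_0\cap V'$. Then $a$ is cyclic on $V'$ and $0\ne V_0'\ne V'$.

Take $d=d'\oplus d''$ generic, with $d'$ and $d''$ conjugate to the restrictions of $a$ to $V'$ and $V''$. Then $d$ is transverse, because the element $d_0$ of Lemma~\ref{adjoint} can be chosen block diagonal.

Moreover, the only polynomials in $d'$ that preserve $V_0'$ are scalars. This is an open condition, so it is enough to check it for one $d'$. We may arrange that $V'=\C[w]/(\chi)$, that $d'$ is multiplication by $w$, and that $V_0'$ consists of the polynomials of degree less than $j=\dim V_0'$. A polynomial preserving $V_0'$ then lies in $V_0'$. If it has degree $i>0$, it sends $w^{j-i}$ outside $V_0'$.

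Consider the operators $x$ on $V'$ which preserve $V_0'$, acting on it as the scalar $\dim V'/V_0'$ and on $V'/V_0'$ as the scalar $-j$. They are traceless. They form a coset of the orthogonal complement of the stabiliser of $V_0'$ in $\mathfrak{gl}(V')$. Since that stabiliser meets the centraliser of $d'$ only in the scalars, one such $x$ is orthogonal to the centraliser of $d'$.

Extend this $x$ by zero on $V''$. It is orthogonal to $\fz_d$. It is also orthogonal to $(1-a)\fp$, because it lies in $\fp$ and commutes with $a$ on $V_0$ and on $V/V_0$. So $x\in X(P,d)$, and $\Tr(x^2)\ne0$.

By (\ref{twist}), the set of $\mu$ with $\Tr(\pi_\mu x^2)\ne0$ is nonempty and stable under $\zeta$. It consists of eigenvalues of $d'$, of which there are at most two. So $V'$ consists of two blocks with opposite eigenvalues. As the two blocks were arbitrary, $a$ has just two eigenvalues $\pm\mu$, and $V_0$ is a generalised eigenspace of $a$. By the last statement of Lemma~\ref{shared}, $V_0$ is also a generalised eigenspace of $b_0$.

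(3) We now work in $PGL_n$. The group $L=Z_s^\circ$ is a Levi factor of $P$ with $s$ central in it. Write a bar for the projection $P\to L$. By (2), $\bar b_0$ has semisimple part $s$. Since $\lambda$ takes values in $L$, we have $P_t=P$.

Take an adjoint $d\in\bC^0$. The group $\Gamma(P,d)$ is finite, so in (\ref{ray}) one element $g\ne1$ occurs for infinitely many $t$. For these $t$ the element $\bar g\exp(t^2e)$ is unipotent, and hence this holds for all $t$. Putting $t=0$ shows that $g$ is unipotent. But $g$ has finite order, a contradiction. \endproof

This completes the proof of Theorem~\ref{mixing}.

\section{Nondegeneracy for finite groups of Lie type}

Let $\bG$ now be an adjoint simple group of rank $r$ defined over $\F_q$, not necessarily split, and let $p$ be the characteristic. Let $G$ be the derived group of $\bG(\F_q)$, which is simple for $q\ge4$. Apart from the Suzuki and Ree groups, all finite simple groups of Lie type arise in this way.

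\begin{theorem}\label{main} For each $r\ge1$ and $\eps>0$ there is $N$ with the following property. Let $\CC$ be a nontrivial conjugacy class of $G$, and suppose that one of these conditions holds:
\begin{enumerate}
\item $q\ge N$, $p$ is very good and $\CC$ is semisimple;
\item $p\ge N$, and $\CC$ is unipotent or has connected centraliser in $\bG$;
\item $p\ge N$ and $\bG$ has type $A$.
\end{enumerate}
Then all eigenvalues of $B$ are at least $(1-\eps)|\CC|$. If $p\ge N$ and $\CC$ is arbitrary, then at most $\eps|\CC|$ eigenvalues are smaller than this.
\end{theorem}
\proof Suppose that we have a sequence of counterexamples $(G_i,\CC_i)$ to one of the assertions, with $N\to\infty$. We may assume that the Dynkin type is fixed. Choose $a_i\in\CC_i$.

(1) Let $k$ be the ultraproduct of the fields $\overline{\F}_{p_i}$ along a nonprincipal ultrafilter. It is algebraically closed, of characteristic zero or very good. If $p_i\to\infty$ then $k\cong\C$.

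We use the following standard facts \cite[Appendix A]{BGT}. Constructible sets and morphisms over $k$ are exactly the ultraproducts of those of bounded complexity, meaning those defined by boundedly many polynomials of bounded degree. A first order statement holds over $k$ iff it holds for almost all $i$. The same is true of irreducibility, and of dimension bounds for a set or for all fibres of a map.

Thus $a=(a_i)$ is a nontrivial element of $\bG(k)$. It is semisimple, is unipotent or has connected centraliser whenever the $a_i$ do. So its class $\bC$ is mixing in cases (1)--(3), by Theorem~\ref{mixing}. In all cases the sets $\Omega$, $\bY$ and $Y$ of Section~3 are defined, and they come from sets of bounded complexity with the same dimensions and invariance properties. We now drop the index $i$. All statements are for almost all $i$, with implied constants independent of $i$.

In a suitable basis of $\fg$, the group $G$ consists of matrices over $\F_q$. By the elementary bound for the number of rational points on a variety of given degree, a subset of $\bG^j$ of bounded complexity and dimension $\delta$ has $O(q^\delta)$ points in $G^j$. Also $q^{\dim\bG}=O(|G|)$. Applying the first bound to $Z_a$ gives $q^{\dim\bC}=O(|\CC|)$. So a proper closed subset of $\bC$ of bounded complexity contains $O(|\CC|/q)$ elements of $\CC$.

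(2) In the sum of Lemma~\ref{gram}, keep only the terms with $(c,d)\in\Omega$. The terms we discard are positive semidefinite. We obtain
\[B\ge\beta I+A,\qquad\beta=(1-O(1/q))|\CC|,\]
where $A$ is a symmetric matrix with zero diagonal that commutes with $G$. For $b\ne a$,
\[A(a,b)=\#\{d\in\CC\mid({}^{a^{-1}}d,d)\in\Omega,\ ba^{-1}\in Z_d\}.\]

The fibres of $\tau$ over $\Omega$ have bounded size, so the row sums of $A$ are $O(|\CC|)$. A nontrivial element of $\bG$ does not centralise $\bC$, so the entries of $A$ are $O(|\CC|/q)$. Hence $\Tr A^2=O(|\CC|^3/q)$, and $A$ has only $O(|\CC|/\eps^2q)$ eigenvalues below $-\eps|\CC|/2$. By the min-max principle, this proves the last assertion of the theorem.

(3) Now assume that $\bC$ is mixing. On constant functions $A$ has a nonnegative eigenvalue. Let $\kappa$ be an eigenvalue of $A$ on their orthogonal complement. The corresponding eigenspace is a unitary representation of $G$ without invariant vectors. Let $v\ne0$ be the projection to it of the basis vector $a$. The projection of the basis vector ${}^ha$ is then $hv$. Writing $(\ ,\ )$ for the inner product, we get
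\[\kappa\,(v,v)=\frac1{|Z(a)|}\sum_{(h,d)\in\bY\cap(G\times\CC)}(hv,v)=|\CC|\sum_Y(T_Yv,v),\]
where
\[T_Y=\frac1{|G|}\sum_{(h,d)\in Y\cap(G\times\CC)}h.\]
There are boundedly many components $Y$. The following lemma therefore gives $\kappa=o(|\CC|)$. So $B\ge(1-o(1))|\CC|\,I$, contrary to our choice of sequence. \endproof

\begin{lemma} In the situation above, with $\bC$ mixing, the norm of $T_Y$ in the nontrivial irreducible unitary representations of $G$ tends uniformly to zero.
\end{lemma}
\proof The set $D_YD_Y^{-1}$ is irreducible and contains $1$. The closures of its powers increase, and by the $\delta$-th power, $\delta=\dim\bG$, they have stabilised at a closed connected subgroup. A coset of this subgroup contains $D_Y$, so it is $\bG$. Hence the map
\[Y^{2\delta}\to\bG,\qquad((h_1,d_1),\dots,(h_{2\delta},d_{2\delta}))\mapsto h_1h_2^{-1}\cdots h_{2\delta-1}h_{2\delta}^{-1}\]
is dominant. Outside a proper closed subset $Y'\subset Y^{2\delta}$, its fibres have dimension at most $(2\delta-1)\dim\bG$.

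Expand $(T_YT_Y^*)^\delta=\sum_{x\in G}(\nu_0(x)+\nu_1(x))x$, where $\nu_1$ collects the terms coming from $Y'$. Our bounds on numbers of points give
\[0\le\nu_0(x)=O(1/|G|),\qquad\sum_x|\nu_1(x)|=O(1/q).\]
For an irreducible unitary representation $\rho$, Plancherel's formula gives, as in \cite{Gow},
\[\dim\rho\cdot\Big\|\sum_x\nu_0(x)\rho(x)\Big\|^2\le|G|\sum_x\nu_0(x)^2=O(1).\]
Therefore $\|\rho(T_Y)\|^{2\delta}=O((\dim\rho)^{-1/2}+q^{-1})$. Since $G$ is simple and $|G|\to\infty$, the least dimension of a nontrivial $\rho$ tends to infinity by Jordan's theorem. \endproof

The factor $1-\eps$ cannot be replaced by any constant greater than one, because the mean eigenvalue of $B$ is $|\CC|$. Theorem~\ref{main} and Lemma~\ref{gram} now give Cartan's criterion in the following form.

\begin{corollary} In cases (1)--(3) of Theorem~\ref{main}, with $\eps<1$, the operators $\ad_a$, $a\in\CC$, are linearly independent. If $\CC$ is real then its Killing form is nondegenerate. It is positive definite if $\CC$ consists of involutions and has signature zero otherwise.

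In particular, for each $r$ and all but finitely many characteristics, the conjecture of \cite{LMR} holds for all real classes of $PSL_{r+1}(q)$ and $PSU_{r+1}(q)$, and for all real classes of elements of prime power order in simple groups of Lie type of rank $r$.
\end{corollary}
\proof The matrix $B$ is positive definite and commutes with $J$, so $K=JB$ has the signature of $J$. Here $J$ is the identity for a class of involutions, and otherwise it is a permutation of order two without fixed points. An element of prime power order is either semisimple or unipotent. \endproof

\begin{remark}\label{remains} We have not treated the alternating and sporadic groups, fields that are small compared with the rank, characteristics that are not very good, or non-semisimple classes in small characteristic. Our $N$ is also not explicit. In large characteristic the only classes left are those outside type $A$ which are neither semisimple nor unipotent and have disconnected centraliser. For them Theorem~\ref{main} shows that the radical of $K$ has dimension $o(|\CC|)$. Its proof shows that the radical would vanish if the corresponding classes over $\C$ were mixing.
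\end{remark}

\end{document}
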